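\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\w}{\widehat}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
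\newcommand{\jb}[1]{\langle #1\rangle}

\title{Exact minimax rates for plug-in classification of S.D.E. paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify diffusion paths into $K$ classes from $N$ labelled paths, each observed at $n$ times. The drifts are unknown, $\beta$-H\"older and possibly unbounded. The common diffusion coefficient is unknown and only Lipschitz. We construct a plug-in classifier, which does not use $\beta$, whose excess risk is of order $N^{-\beta/(2\beta+1)}+n^{-1/2}$. Under an explicit separation condition on the coefficients, and with no margin assumption, the same classifier attains $N^{-2\beta/(2\beta+1)}+n^{-1}$. Neither bound has a logarithmic factor. Both are minimax optimal when $n\ge N^{2\beta/(2\beta+1)}$, and for all $(N,n)$ when $\beta=1$.
\end{abstract}

\noindent{\bf Keywords}: Multiclass classification; Diffusion process; Plug-in classifier; Fast rates; Minimax adaptivity

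\medskip
\noindent MSC: 62G05; 62M05; 62H30

\section{Introduction}

When labelled trajectories are generated by stochastic differential equations, a natural way to classify a new one is to estimate the coefficients of each class and compare the fitted likelihoods. This paper determines how accurate such a rule can be. The label $Y$ belongs to $\cY=\{1,\dots,K\}$, and the feature $X=(X_t)_{t\in[0,1]}$ is a real diffusion with drift $b_Y$ and diffusion coefficient $\sigma$. We observe $N$ labelled paths on a grid of step $1/n$. A classifier is judged by its excess risk over the Bayes classifier, which knows the model and sees the whole path.

\paragraph*{Related works.}
The problem goes back to \citet{cadre} and, for several classes, to \citet{ddm20}. Our starting point is \citet{ddet}. For bounded Lipschitz drifts and unknown $\sigma$, their plug-in classifier converges at the rate $N^{-1/5}e^{\sqrt{c\log N}}$. For $\sigma=1$ and $\beta$-H\"older drifts, they obtain $N^{-\beta/(2\beta+1)}e^{\sqrt{c\log N}}$ in the bounded case and a smaller exponent in the re-entrant case. They leave open minimax optimality, adaptivity and fast rates.

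\citet{de25} reach $N^{-\beta/(2\beta+1)}\log^{\beta+2}N$ by empirical risk minimization, with unbounded drifts, provided that $\sigma^2$ is also $\beta$-H\"older. \citet{em25} gives a lower bound of order $N^{-\beta/(2\beta+1)}$ for two classes. His upper bounds match it for compactly supported drifts and $\sigma=1$, and carry a diverging factor otherwise. \citet{zfl} treat multidimensional diffusions with neural networks, at an arbitrarily small loss in the exponent.

Faster rates are tied to the margin condition \citep{at07}. \citet{ggm} obtain them in the white noise model. For diffusions, the results we know concern two classes and a constant $\sigma$. Under a margin-type assumption and for bounded drifts, \citet{de25} get $N^{-4\beta/(3(2\beta+1))}$ up to logarithms. The closest result is that of \citet{em26}, who states the rate $N^{-2\beta/(2\beta+1)}\log^4N$ for compactly supported drifts that differ at the starting point, together with a lower bound of order $N^{-2\beta/(2\beta+1)}$. \citet{mr26} prove the rate $N^{-2\beta/(2\beta+1)}\log^3N$ for Ornstein--Uhlenbeck processes with time-dependent coefficients, using their Gaussian structure.

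\paragraph*{Main contributions.}
Set $\eps=N^{-\beta/(2\beta+1)}+n^{-1/2}$. We allow any number of classes, unbounded Lipschitz drifts, and an unknown elliptic Lipschitz $\sigma$. Our classifier is computed by box-constrained least squares. It uses an a priori bound on the size of the coefficients, but not their smoothness.
\begin{enumerate}[label=(\roman*)]
\item Its excess risk is at most $C\eps$ (Theorem~\ref{thm:slow}). This removes the extra factors in the one-dimensional rates above, as well as Novikov's condition and the higher smoothness of $\sigma$.
\item Its excess risk is at most $C\eps^2$ if each pair of drifts either does not cross, in a quantitative sense, or satisfies a non-degeneracy condition near the starting point (Theorem~\ref{thm:fast}). This is our main result. For non-crossing Lipschitz drifts, it replaces the exponent $1/5$ of \citet{ddet} and the exponent $1/3$ of \citet{de25} by $2/3$.
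\item Both rates are optimal up to a constant when $n\ge N^{2\beta/(2\beta+1)}$. For $\beta=1$ they are optimal jointly in $N$ and $n$ (Theorem~\ref{thm:lower}).
\end{enumerate}
For compactly supported drifts under the margin condition alone, we also reduce the factor $\log^4N$ to $\log^2N$, with $K$ classes and unknown $\sigma$ (Proposition~\ref{prop:margin}).

Two points drive the upper bounds. First, a fitted likelihood is nearly a probability density, so the estimator of $b_i$ has to be accurate only along paths of class $i$. This refines the classical $L^1$ bound for rules based on density estimates \citep[Chapter~2]{dgl}, and it avoids comparing the norms of different classes. Second, we cut the error of the fitted log-likelihood into pieces in time. Conditionally on each piece, we show that the true log-likelihood ratio is still spread out. Thus $L^2$ bounds on the estimators suffice, and no deviation inequality is needed.

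\paragraph*{Outline of the paper.}
Section~\ref{sec:setting} sets up the model. Section~\ref{sec:proc} defines the classifier and gives its general rate. Section~\ref{sec:fast} contains the fast rates and the lower bounds. A discussion follows in Section~\ref{sec:concl}, and all proofs are in Section~\ref{sec:proofs}.

\section{Statistical setting}\label{sec:setting}

Let $K\ge2$, $\mfp_i=\P(Y=i)$, and
\begin{equation}\label{eq:model}
dX_t=b_Y(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=0,
\end{equation}
where $W$ is a Brownian motion independent of $Y$. Put $\Delta=1/n$ and $\bar X=(X_{k\Delta})_{0\le k\le n}$. The learning sample $\cD_N$ consists of $N$ independent copies $(\bar X^j,Y_j)$ of $(\bar X,Y)$. Throughout, $N\ge3$ and $n\ge4$. The risk of a classifier $g$ is $\cR(g)=\P(g(X)\ne Y)$.

We write $\P_i$ for the law of $X$ given $Y=i$, and $\P_0$ for the law of the solution with zero drift. We set $\jb{x}=(1+x^2)^{1/2}$ and
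\[
\mu_i=\frac1n\sum_{k=0}^{n-1}\P_i(X_{k\Delta}\in\cdot),\qquad \mu=\sum_i\mfp_i\mu_i .
\]
The norms of $L^2(\mu_i)$ and $L^2(\mu)$ are denoted by $\|\cdot\|_{n,i}$ and $\|\cdot\|_n$.

\subsection{Assumptions}

Fix $L\ge K$ and an integer $M\ge0$. These are the only parameters used by the classifier.

\begin{assumption}[Ellipticity and regularity]\label{ass:reg}
The functions $b_1,\dots,b_K,\sigma$ are $L$-Lipschitz. Moreover $|b_i(0)|\le L$, $1/L\le\sigma\le L$ and $\mfp_i\ge1/L$.
\end{assumption}

\begin{assumption}[Smoothness]\label{ass:holder}
For some $\beta\in[1,M+1]$ and $R>0$, with $\ell=\lceil\beta\rceil-1$, each $b_i$ is $\ell$ times differentiable and $|b_i^{(\ell)}(x)-b_i^{(\ell)}(y)|\le R|x-y|^{\beta-\ell}$ for all $x,y\in\R$.
\end{assumption}

Let $\Theta$ be the set of models satisfying both assumptions with given $(\beta,R)$. Constants $C,c>0$ may change from line to line. They depend only on $K,L,M,\beta,R$ and on the parameters of any further assumption in force. An additional dependence on $q$ is written $C_q$.

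\subsection{Bayes classifier}

Under Assumption~\ref{ass:reg}, $\int_0^1(b_i/\sigma)^2(X_s)ds$ is finite for every continuous path. Hence $\P_i$ and $\P_0$ are equivalent \citep[Section~7.6]{ls}, and $d\P_i/d\P_0=e^{F_i}$ with
\[
F_i=\int_0^1\frac{b_i}{\sigma^2}(X_s)\,dX_s-\frac12\int_0^1\frac{b_i^2}{\sigma^2}(X_s)\,ds .
\]
Put $Q_i=\mfp_ie^{F_i}$ and $\Lambda_{ij}=\log(Q_j/Q_i)$. Since $1-\cR(g)=\E_0[Q_{g(X)}]$, the Bayes classifier $g^*$ maximizes $Q_i$, as in \citet{ddm20}, and
\begin{equation}\label{eq:excess}
\cR(g)-\cR(g^*)=\E_0\big[Q_{g^*(X)}-Q_{g(X)}\big].
\end{equation}

\section{Classification procedure: a plug-in approach}\label{sec:proc}

\subsection{Classifier and excess risk}

Given estimators $\w\mfp_i>0$, $\w b_i$ and $\w\sigma^2$, let $\w g(X)$ maximize $\log\w\mfp_i+\w F_i$ over $i\in\cY$, where
\[
\w F_i=\sum_{k=0}^{n-1}\Big(\frac{\w b_i}{\w\sigma^2}(X_{k\Delta})(X_{(k+1)\Delta}-X_{k\Delta})-\frac\Delta2\,\frac{\w b_i^2}{\w\sigma^2}(X_{k\Delta})\Big).
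\]
This is the rule of \citet{ddet}; our estimators will be different. For $q\ge0$, we measure their error by
\[
\mfe_q^2=\Delta+\sum_i\log^2\frac{\w\mfp_i}{\mfp_i}+\sum_i\big\|\jb{\cdot}^q(\w b_i-b_i)\big\|_{n,i}^2+\big\|\jb{\cdot}^q(\w\sigma^2-\sigma^2)\big\|_n^2 .
\]
The error on $b_i$ is measured under class $i$ only. With $\cD_N$ held fixed, define
\[
\cE^i=\log(\w\mfp_i/\mfp_i)+\w F_i-F_i,\qquad
\Gamma_{ij}=\E_i\big[|\Lambda_{ij}|\one_{\{|\Lambda_{ij}|\le\min(1,\,2|\cE^i|)\}}\big].
\]

\begin{theo}\label{thm:comp}
Grant Assumption~\ref{ass:reg}, and suppose that for a constant $b_{\max}$,
\begin{equation}\label{eq:bounds}
|\w b_i(x)|\le b_{\max}\jb{x},\qquad L^{-2}\le\w\sigma^2(x)\le L^2\qquad(x\in\R,\ i\in\cY).
\end{equation}
Then
\[
\cR(\w g)-\cR(g^*)\le C\mfe_2^2+C\sum_{i\ne j}\Gamma_{ij},\qquad\text{and}\qquad \cR(\w g)-\cR(g^*)\le C\mfe_2 .
\]
\end{theo}

\subsection{Estimators of drift and diffusion coefficients}\label{subsec:est}

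Let $N_i$ be the number of paths with label $i$. Set $\w\mfp_i=\max(N_i/N,1/L)$ and $A_N=\lceil\log N\rceil$.

\paragraph{Estimator of the drift functions.}
We use a constrained least squares contrast, as in \citet{ddm21}, but we select the resolution separately on each unit interval. If $N_i<2$, set $\w b_i=0$. Otherwise split the paths of class $i$, in the order of their indices, into halves of sizes $\lfloor N_i/2\rfloor$ and $\lceil N_i/2\rceil$. The contrast of a half $\mathcal J$ is
\[
\gamma_{\mathcal J}(f)=\frac1{n|\mathcal J|}\sum_{j\in\mathcal J}\sum_{k=0}^{n-1}\Big(\frac{X^j_{(k+1)\Delta}-X^j_{k\Delta}}\Delta-f(X^j_{k\Delta})\Big)^2 .
\]
For each integer $m\in[-A_N,A_N)$, put $I_m=[m,m+1)$ and $B_m=L(|m|+2)$, so that $|b_i|\le B_m$ on $I_m$.
\begin{enumerate}
\item For $r=0,\dots,\lfloor\log_2N\rfloor$, cut $I_m$ into $2^r$ equal cells. On each cell $I$, minimize the contrast of the first half over the functions $\sum_{a=0}^Mc_aT_a^I$ with $\max_a|c_a|\le2B_m$. Here $T^I_a$ is the Chebyshev polynomial of degree $a$, rescaled to $I$ and set to zero elsewhere. Let $\w b_{i,m,r}$ be the sum of these minimizers.
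\item On $I_m$, let $\w b_i$ be the candidate $\w b_{i,m,r}$ with the smallest contrast on the second half.
\end{enumerate}
Minimizers are chosen measurably, and $\w b_i=0$ outside $[-A_N,A_N)$.

\paragraph{Estimator of the diffusion coefficient.}
Cut $[-A_N,A_N)$ into cells of length $\ell_N=1/\lceil\sqrt N\rceil$. On a cell $I$, average $U^j_k=(X^j_{(k+1)\Delta}-X^j_{k\Delta})^2/\Delta$ over all $(j,k)$ with $X^j_{k\Delta}\in I$. Let $\w\sigma^2$ be the projection of this average on $[L^{-2},L^2]$. On empty cells and outside $[-A_N,A_N)$, set $\w\sigma^2=1$.

\medskip
These estimators satisfy \eqref{eq:bounds} with $b_{\max}=8(M+1)L$.

\begin{theo}\label{thm:est}
For every $q\ge0$, we have $\sup_\Theta\E[\mfe_q^2]\le C_q\eps^2$.
\end{theo}

\subsection{General rate of convergence}

From now on, $\w g$ uses the estimators of Section~\ref{subsec:est}. Theorems~\ref{thm:comp} and~\ref{thm:est} and Jensen's inequality give the first rate.

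\begin{theo}\label{thm:slow}
We have
\[
\sup_{\Theta}\E\big[\cR(\w g)-\cR(g^*)\big]\le C\big(N^{-\beta/(2\beta+1)}+n^{-1/2}\big).
\]
\end{theo}

\section{Classifier's rate of convergence with separated classes}\label{sec:fast}

\subsection{Rates of convergence: separated drift functions}

The function $(b_j-b_i)/\sigma^2$ is locally Lipschitz. The It\^o--Tanaka formula applied to its primitive gives
\begin{equation}\label{eq:ito}
\Lambda_{ij}=\log\frac{\mfp_j}{\mfp_i}+\int_0^{X_1}\frac{b_j-b_i}{\sigma^2}(x)\,dx-\int_0^1V_{ij}(X_s)\,ds,
\end{equation}
where, almost everywhere,
\[
V_{ij}=\frac{\sigma^2}2\Big(\frac{b_j-b_i}{\sigma^2}\Big)'+\frac{b_j^2-b_i^2}{2\sigma^2}.
\]
Either the endpoint or the time integral in \eqref{eq:ito} can keep $\Lambda_{ij}$ from concentrating near zero. This leads to two alternative conditions. Fix $\delta\in(0,1/2]$ and $\kappa\ge0$.

\begin{assumption}[Separation]\label{ass:sep}
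Each pair $i\ne j$ satisfies at least one of the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item $|b_i(x)-b_j(x)|\ge\delta\jb{x}^{-\kappa}$ for all $x\in\R$.
\item On $[-2\delta,2\delta]$, $\sigma'$ exists and is $\delta^{-1}$-Lipschitz. A version of $V_{ij}$ is monotone on each of $[-\delta,0)$ and $(0,\delta]$, and for $x,y$ in the same one of these intervals,
\[
|V_{ij}(x)-V_{ij}(y)|\ge\delta\min(|x|,|y|)^\kappa|x-y| .
\]
\end{enumerate}
\end{assumption}

Let $\Theta_{\rm sep}$ be the set of models in $\Theta$ that satisfy Assumption~\ref{ass:sep}. Both families of models simulated by \citet{ddet} satisfy (S1). Condition (S2) is local, so the drifts may cross, agree at $0$, or have compact support. It holds for some $(\delta,\kappa)$ as soon as the coefficients are smooth near $0$ and $V_{ij}^{(k)}(0)\ne0$ for some $k\ge1$. In particular, for real-analytic coefficients it holds unless $V_{ij}$ is constant, in which case $\Lambda_{ij}$ is a function of $X_1$ alone.

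\begin{theo}\label{thm:fast}
Under Assumptions~\ref{ass:reg} and~\ref{ass:sep}, every plug-in classifier satisfying \eqref{eq:bounds} has excess risk at most $C\mfe_{2\kappa+8}^2$. Consequently,
\[
\sup_{\Theta_{\rm sep}}\E\big[\cR(\w g)-\cR(g^*)\big]\le C\big(N^{-2\beta/(2\beta+1)}+n^{-1}\big).
\]
\end{theo}

The classifier is the same as in Theorem~\ref{thm:slow}. It does not use $\beta,R,\delta,\kappa$, nor whether Assumption~\ref{ass:sep} holds.

\subsection{Rates of convergence: margin condition}

If only a margin condition is available, Theorem~\ref{thm:comp} still improves the factor $\log^4N$ of \citet{em26}.

\begin{prop}\label{prop:margin}
Consider a model in $\Theta$ whose drifts vanish outside $[-L,L]$. Suppose that $\P(0<|\Lambda_{ij}|\le u)\le C_0u$ for all $u>0$ and $i\ne j$. Then the plug-in classifier built with $\w b_i\one_{[-L,L]}$ has expected excess risk at most $C\eps^2\log^2N$.
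\end{prop}

\begin{remark}
The margin condition cannot be replaced here by $b_1(0)\ne b_2(0)$. Take $K=2$, $\sigma=1$, $b_2=0$, and a smooth compactly supported $b_1$ equal to $\tanh(x-1)$ on $[-3,3]$. Let $\log(\mfp_1/\mfp_2)=\frac12+\log\cosh1+u$. For paths that stay in $[-3,3]$, \eqref{eq:ito} reads $\Lambda_{21}=\log\cosh(X_1-1)+u$. At $u=0$ the margin exponent is therefore at most $1/2$. For $u=\pm N^{-1/2}$, the two Bayes rules disagree, with $|\Lambda_{21}|\ge N^{-1/2}/2$, on an event of probability at least $cN^{-1/4}$. The two laws of $\cD_N$ have bounded Kullback--Leibler divergence. Le Cam's two-point argument then gives a minimax lower bound $cN^{-3/4}$, which exceeds the fast rate when $\beta>3/2$. \citet{mr26} observe related failures of the margin condition in Gaussian models.
\end{remark}

\subsection{Lower bounds}

The infima below run over all classifiers $\tilde g$ that are functions of $(\cD_N,\bar X)$.

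\begin{theo}\label{thm:lower}
We have
\begin{align}
\inf_{\tilde g}\sup_{\Theta}\E\big[\cR(\tilde g)-\cR(g^*)\big]&\ge c\big(N^{-\beta/(2\beta+1)}+n^{-\beta/2}\big),\label{eq:low1}\\
\inf_{\tilde g}\sup_{\Theta_{\rm sep}}\E\big[\cR(\tilde g)-\cR(g^*)\big]&\ge c\big(N^{-2\beta/(2\beta+1)}+n^{-\beta}\big).\label{eq:low2}
\end{align}
Both bounds hold even if $\sigma=1$ and $\mfp_i=1/K$ are known. Moreover, there is $c_0>0$ such that \eqref{eq:low1} still holds over the models with $\min_{i\ne j}\|b_i-b_j\|_n\ge c_0$.
\end{theo}

For two classes, and other sets of models, the terms in $N$ appear in \citet{em25,em26}. Our proof is different and also yields the terms in $n$. The last statement shows that an $L^2$ distance between the drifts does not give a uniform fast rate, in contrast with the white noise model.

\section{Conclusion and discussion}\label{sec:concl}

When $n\ge N^{2\beta/(2\beta+1)}$, the minimax excess risk is of exact order $N^{-\beta/(2\beta+1)}$ on $\Theta$ and $N^{-2\beta/(2\beta+1)}$ on $\Theta_{\rm sep}$. One plug-in rule attains both rates, and adapting to $\beta$ costs only a constant. This range of $n$ covers the regime $\Delta=O(1/N)$ of \citet{ddet}. For Lipschitz drifts, the minimax rates are $N^{-1/3}+n^{-1/2}$ and $N^{-2/3}+n^{-1}$ for all $(N,n)$.

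Some questions remain. For $\beta>1$ and coarser grids, our upper and lower bounds in $n$ do not match. We have not optimized the dependence on $\delta$, and the procedure needs the bound $L$. Assumption~\ref{ass:sep} is sufficient for the fast rate, but we do not claim that it is necessary. Finally, several arguments use that the diffusion is one-dimensional.

\section{Proofs}\label{sec:proofs}

We write $(\cF_t)$ for the filtration of the path and $\xi(s)=\Delta\lfloor s/\Delta\rfloor$. Under $\P_i$, $W$ denotes the Brownian motion that drives $X$.

\subsection{Technical results on the process $X$}

In this subsection we grant Assumption~\ref{ass:reg} and work under $\P_i$. The Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma give, for $q\ge1$ and $s\le t\le1$,
\begin{equation}\label{eq:mom}
\E_i[\jb{X_t}^q|\cF_s]\le C_q\jb{X_s}^q,\qquad \E_i[|X_t-X_s|^q|\cF_s]\le C_q\jb{X_s}^q(t-s)^{q/2}.
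\end{equation}
Let $p_t(x,y)$ be the transition density and let $\vartheta_t(x)$ be the flow of $\dot x=b_i(x)$. For a Lipschitz drift and a bounded, elliptic, H\"older diffusion coefficient, \citet[Theorem~1.1]{dm} prove that, for $t\le1$,
\[
C^{-1}t^{-1/2}e^{-C|\vartheta_t(x)-y|^2/t}\le p_t(x,y)\le Ct^{-1/2}e^{-|\vartheta_t(x)-y|^2/(Ct)};
\]
see also \citet[Theorem~1.2]{mpz}. Let $f_i(x)=n^{-1}\sum_{k=1}^{n-1}p_{k\Delta}(0,x)$, so that $\mu_i(dx)\ge f_i(x)dx$. Since $|\vartheta_t(0)|\le C$, we get
\begin{equation}\label{eq:dens}
\sup_{t\le1}\P_i(|X_t|\ge r)\le Ce^{-cr^2},\qquad \min_{1/2\le t\le1}p_t(0,x)\ge e^{-C\jb{x}^2},\qquad f_i(x)\ge e^{-C\jb{x}^2}.
\end{equation}
Since $p_t\le Ct^{-1/2}$, every measurable $\varphi\ge0$ satisfies
\begin{equation}\label{eq:occ}
\E_i\Big[\Delta\sum_{l=k}^{n-1}\varphi(X_{l\Delta})\,\Big|\,\cF_{k\Delta}\Big]\le a(\varphi):=\Delta\|\varphi\|_\infty+C\int_\R\varphi .
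\end{equation}
Let $O(\varphi)=\Delta\sum_{k<n}\varphi(X_{k\Delta})$. Ordering the indices and conditioning successively, as in Kac's moment formula, we obtain for integers $k\ge1$
\begin{equation}\label{eq:kac}
\E_i[O(\varphi)^k]\le k!\,a(\varphi)^{k-1}\int\varphi\,d\mu_i .
\end{equation}

The first lemma compares the law at a single late time with the time average $\mu_i$.

\begin{lemme}\label{lem:end}
If $0\le\varphi\le\jb{\cdot}^q$ and $t\in[1/2,1]$, then $\E_i[\varphi(X_t)]\le C\int\jb{x}^4\varphi(x)\,\mu_i(dx)+C_q\Delta$.
\end{lemme}

\begin{proof}
Let $m(x)=\sigma^{-2}(x)\exp(2\int_0^xb_i/\sigma^2)\le e^{C\jb{x}^2}$ be the speed density. The kernel $p_t(x,y)/m(y)$ is continuous and symmetric, and the transition operators $P_t$ form a self-adjoint contraction semigroup on $L^2(m)$ \citep[Section~4.11]{im}. Put $u_x=p_{1/8}(x,\cdot)/m$. Then $\|u_x\|^2_{L^2(m)}=p_{1/4}(x,x)/m(x)\le C/m(x)$, and
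\[
p_t(0,x)=m(x)\,(u_0,P_{t-1/4}u_x)_{L^2(m)}\qquad(t>1/4).
\]
By the spectral theorem, $t\mapsto p_t(0,x)$ extends analytically to $\operatorname{Re}t>1/4$, where it is bounded by $e^{C\jb{x}^2}$. By Cauchy's estimates, its Taylor polynomial $\Pi$ of degree $d$ at $3/4$ approximates it on $[1/2,1]$ within $2^{-d}e^{C\jb{x}^2}$.

Let $S=\max_{1/2\le t\le1}p_t(0,x)$, attained at $t_0$. By \eqref{eq:dens}, the approximation error is at most $S/8$ for some $1\le d\le C\jb{x}^2$. Markov's inequality for polynomials gives $|\Pi'|\le4d^2\cdot9S/8$ on $[1/2,1]$. Hence $p_t(0,x)\ge S/2$ for $t\in[1/2,1]$ with $|t-t_0|\le1/(18d^2)$. If $n\ge36d^2$, this set contains at least $n/(36d^2)$ times $k\Delta$ with $k<n$, and so $f_i(x)\ge S/(72d^2)$.

Thus $S\le C\jb{x}^4f_i(x)$ whenever $\jb{x}^4\le cn$. The other values of $x$ contribute at most $\E_i[\jb{X_t}^{q+4}]/(cn)$ to $\E_i[\varphi(X_t)]$.
\end{proof}

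The next two lemmas are conditional small-ball estimates. The first freezes the coefficients over a short final interval, an idea of \citet{fp}. We iterate it and compare square roots of probabilities.

\begin{lemme}\label{lem:S1}
Under (S1), for $s<1$ and every $\cF_s$-measurable $u\ge0$,
\[
\P_i\big(|\Lambda_{ij}|\le u\,\big|\,\cF_s\big)\le Cu\,\jb{X_s}^{4+3\kappa}(1-s)^{-1/2}.
\]
\end{lemme}

\begin{proof}
We work under the conditional law given $\cF_s$ and take $u>0$ fixed. Put $v=(b_j-b_i)/\sigma$. Then $c\jb{x}^{-\kappa}\le|v(x)|\le C\jb{x}$ and $|v(y)-v(x)|\le C\jb{x}|y-x|$. We have $\Lambda_{ij}=\Lambda(1)$, where
\[
\Lambda(t)=\log(\mfp_j/\mfp_i)+\int_0^tv(X_r)dW_r-\frac12\int_0^tv^2(X_r)dr .
\]
Let $\Phi(y,a)$ be the mass of $[-u,u]$ under $\mathcal N(y,a^2)$. The square root of the density of $\mathcal N(y,a^2)$ has derivatives in $y$ and $a$ bounded by $Ca^{-3/2}$. The triangle inequality in $L^2([-u,u])$ therefore gives
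\begin{equation}\label{eq:sqrt}
\big|\Phi(y,a)^{1/2}-\Phi(y',a')^{1/2}\big|\le C\sqrt u\,\min(a,a')^{-3/2}\big(|y-y'|+|a-a'|\big).
\end{equation}
Set $\tau_k=2^{-k}(1-s)$, $t_k=1-\tau_k$, $v_k=v(X_{t_k})$ and $\alpha_k=\E[\Phi(\Lambda(t_k),|v_k|\sqrt{\tau_k})]$. By Gaussian convolution, we also have
\[
\alpha_k=\E\big[\Phi\big(\Lambda(t_k)+v_k(W_{t_{k+1}}-W_{t_k}),\,|v_k|\sqrt{\tau_{k+1}}\big)\big].
\]
By \eqref{eq:mom} and BDG, the two variables
\[
\Lambda(t_{k+1})-\Lambda(t_k)-v_k(W_{t_{k+1}}-W_{t_k})\qquad\text{and}\qquad(v_{k+1}-v_k)\sqrt{\tau_{k+1}}
\]
have $L^4$ norm at most $C\jb{X_s}^2\tau_k$. The $L^4$ norm of $\min(|v_k|,|v_{k+1}|)^{-3/2}$ is at most $C\jb{X_s}^{3\kappa/2}$. The triangle inequality in $L^2$, \eqref{eq:sqrt} and H\"older's inequality yield
\[
|\sqrt{\alpha_{k+1}}-\sqrt{\alpha_k}|\le C\sqrt u\,\jb{X_s}^{2+3\kappa/2}\,\tau_k^{1/4}.
\]
These increments are summable, and $\alpha_0\le Cu\jb{X_s}^\kappa(1-s)^{-1/2}$. So $\sup_k\alpha_k$ obeys the claimed bound. By Fatou's lemma, $\P(|\Lambda_{ij}|<u)\le\liminf_k\alpha_k$. Since $u$ is arbitrary, the lemma follows.
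\end{proof}

For $t\in\mathcal T=\{\Delta,2\Delta,4\Delta,\dots\}$, a \emph{window} of length $t$ is an interval $I=[lt,(l+1)t]\subset[0,1]$ with $l$ an integer. It is \emph{good} if $X(I)\subset[t,\delta]$ or $X(I)\subset[-\delta,-t]$. Let $\nu(t)$ be the number of good windows of length $t$. Let $\cG_I$ be the $\sigma$-field generated by the path outside the interior of $I$. The next proof conditions on all Gaussian coordinates but one, which is the stratification method \citep[see][]{dls}.

\begin{lemme}\label{lem:S2}
Under (S2), for every window $I$ of length $t$ and every $\cG_I$-measurable $u\ge0$,
\[
\P_i\big(I\text{ is good},\ |\Lambda_{ij}|\le u\,\big|\,\cG_I\big)\le Cu\,t^{-3/2-\kappa}.
\]
\end{lemme}

\begin{proof}
By \eqref{eq:ito}, $\Lambda_{ij}+\int_IV_{ij}(X_s)ds$ is $\cG_I$-measurable. Given $\cG_I$, the path on $I$ is a diffusion bridge. The two signs being alike, it suffices to bound, for the bridge of length $t$ between $x,y\in[t,\delta]$ and for any $z\in\R$, the probability of
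\[
\mathcal A=\Big\{X([0,t])\subset[t,\delta],\ \Big|\int_0^tV_{ij}(X_s)ds-z\Big|\le u\Big\}.
\]
Let $\lambda(x)=\int_0^x1/\sigma$, $Z=\lambda(X)$, and $\mathcal S=\{X([0,t])\subset(-2\delta,2\delta)\}$. On $\mathcal S$, the process $Z$ has unit diffusion coefficient and a bounded Lipschitz drift $\tilde b=(b_i/\sigma-\sigma'/2)\circ\lambda^{-1}$. Its density on $\mathcal S$ with respect to Wiener measure is
\[
\exp\Big(\int_{Z_0}^{Z_t}\tilde b-\frac12\int_0^t(\tilde b'+\tilde b^2)(Z_s)ds\Big)\in[C^{-1},C].
\]
Let $\mathbb W$ be the law under which $Z$ is a Brownian bridge from $\lambda(x)$ to $\lambda(y)$. It follows that, for almost every $y$, the bridge probability of $\mathcal A$ is at most $C^2\mathbb W(\mathcal A)/\mathbb W(\mathcal S)$. Both endpoints are at distance at least $\delta/L$ from $\lambda(\pm2\delta)$ and $t\le1$, so $\mathbb W(\mathcal S)\ge c$.

By L\'evy's construction, $Z_s=Z^\circ_s+\zeta\min(s,t-s)/\sqrt t$ under $\mathbb W$, with $\zeta$ standard normal and independent of $Z^\circ$. Given $Z^\circ$, the values of $\zeta$ for which $X([0,t])\subset[t,\delta]$ form an interval. On this interval, (S2) and $(\lambda^{-1})'\ge1/L$ show that $\int_0^tV_{ij}(X_s)ds$ is monotone in $\zeta$, with slope at least $\delta t^{\kappa+3/2}/(4L)$ in absolute value. Hence $\mathbb W(\mathcal A)\le Cut^{-3/2-\kappa}$.
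\end{proof}

\begin{lemme}\label{lem:good}
For all $t\in\mathcal T$, $\P_i(\nu(t)\le2)\le Ce^{-c/\sqrt t}$.
\end{lemme}

\begin{proof}
We may assume that $t$ is smaller than any fixed constant. Put $r=t^{1/4}$ and let $T$ be the first time at which $|X|=3r$. Since $p_s\le Cs^{-1/2}$, the probability of being in $[-3r,3r]$ after a time $s=(12Cr)^2$ is at most $1/2$, from any starting point. By the Markov property, $\P_i(T>1/2)\le2^{-\lfloor1/(2s)\rfloor}\le Ce^{-c/\sqrt t}$.

The coefficients are bounded on $[-1,1]$. By the exponential martingale inequality, the probability that $T\le1/2$ and that $X$ moves by more than $r$ from $X_T$ during $[T,T+4t]$ is at most $2e^{-cr^2/t}=2e^{-c/\sqrt t}$. Outside these two events, $|X|\in[2r,4r]\subset[t,\delta]$ throughout $[T,T+4t]$, and this interval contains three windows.
\end{proof}

\subsection{Proofs of Section~\ref{sec:proc}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:comp}}]
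We hold $\cD_N$ fixed.

\emph{The error process.} Put $\theta_s=(\w b_i/\w\sigma^2)(X_{\xi(s)})$ and $H_s=\theta_s\sigma(X_s)-(b_i/\sigma)(X_s)$. Substituting \eqref{eq:model} under $\P_i$, we find that $\cE^i$ is the value at $t=1$ of $\cE^i_t=D^i_t+\Xi^i_t$, where
\[
D^i_t=\int_0^tH_sdW_s-\frac12\int_0^tH_s^2ds,\qquad
\Xi^i_t=\log\frac{\w\mfp_i}{\mfp_i}+\frac12\int_0^t\theta_s^2\big(\sigma^2(X_s)-\w\sigma^2(X_{\xi(s)})\big)ds .
\]
Write $d\cE^i_t=H_tdW_t+G_tdt$, and define
\[
h_i=\jb{\cdot}^2\big(|\w b_i-b_i|+|\w\sigma^2-\sigma^2|\big),\qquad
\varrho_s=\jb{X_{\xi(s)}}^2\big(|X_s-X_{\xi(s)}|+|X_s-X_{\xi(s)}|^2\big).
\]
With $x=X_{\xi(s)}$, Assumption~\ref{ass:reg} and \eqref{eq:bounds} give $|\theta_s|\le C\jb{x}$ and
\[
|H_s|\le C\big(|\w b_i-b_i|(x)+\jb{x}|\w\sigma^2-\sigma^2|(x)\big)+C\jb{x}|X_s-x| .
\]
The first term on the right is itself at most $C\jb{x}$. Therefore
\begin{equation}\label{eq:HG}
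|H_s|+|G_s|\le C\big(h_i(X_{\xi(s)})+\varrho_s\big).
\end{equation}
Moreover $h_i\le C\jb{\cdot}^3$, and $\|\jb{\cdot}^qh_i\|_{n,i}\le C\mfe_{q+2}$ because $\mu_i\le L\mu$. By \eqref{eq:mom}, every $L^q$ norm of $\varrho_s$ is at most $C_q\sqrt\Delta$, under each class. The integrand of $\Xi^i$ is bounded by $C\jb{x}^2|\w\sigma^2-\sigma^2|(x)+C\varrho_s$, which does not involve the drift error. Hence
\begin{equation}\label{eq:L2}
\E_i[(\cE^i)^2]+\E_i\int_0^1H_s^2ds+\max_{j}\E_j[(\Xi^i_1)^2]\le C\mfe_2^2 .
\end{equation}

\emph{The excess risk.} By \eqref{eq:excess}, we must bound $\E_0[(Q_j-Q_i)\one_{\{g^*=j,\,\w g=i\}}]$ for $i\ne j$. On this event, $\Lambda=\Lambda_{ij}$ satisfies $0\le\Lambda\le\cE^i-\cE^j$. We split it into three parts.

If $\Lambda\le1$, then $Q_j-Q_i\le\Lambda Q_j\le e\Lambda Q_i$, and $\Lambda\le2|\cE^i|$ or $\Lambda\le2|\cE^j|$. This part contributes at most $e\Gamma_{ij}+\Gamma_{ji}$.

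If $\Lambda>1$ and $|\Xi^i_1|+|\cE^j|\ge1/2$, we bound $Q_j-Q_i$ by $Q_j$. By Markov's inequality under $\P_j$ and \eqref{eq:L2}, this part contributes at most $C\mfe_2^2$.

On the remaining part, $D^i_1\ge\Lambda-1/2>1/2$. Thus
\[
Q_j=Q_ie^\Lambda\le\sqrt e\,Q_ie^{D^i_1}\le CQ_i\big(e^{D^i_1}-1-D^i_1\big).
\]
The last expression is nonnegative everywhere. Under $\P_i$, $e^{D^i}$ is a positive local martingale, so $\E_i[e^{D^i_1}-1-D^i_1]\le\frac12\E_i\int_0^1H_s^2ds\le C\mfe_2^2$.

This proves the first inequality. The second follows because $\Gamma_{ij}\le2\E_i|\cE^i|\le C\mfe_2$ and the excess risk is at most $1$.
\end{proof}

Both steps of the drift estimator are handled by the following lemma.

\begin{lemme}\label{lem:ls}
Let $\varphi_1,\dots,\varphi_d$ be deterministic functions, bounded by $B\ge1$ and vanishing outside an interval $I$. Let $\mathcal C$ be a set of functions $\sum_ac_a\varphi_a$ with $\max_a|c_a|\le1$. If $\w f$ minimizes over $\mathcal C$ the contrast of $N'$ independent paths of class $i$, then
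\[
\E\|\w f-b_i\one_I\|_{n,i}^2\le C\Big(\inf_{f\in\mathcal C}\|f-b_i\one_I\|_{n,i}^2+\Delta\|\jb{\cdot}\one_I\|_{n,i}^2+\frac{d^3B^2}{N'}\Big).
\]
\end{lemme}

\begin{proof}
Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu_i)$. A subscript $*$ denotes their empirical versions over the $nN'$ design points. Each normalized increment equals $b_i(X_{k\Delta})+\rho_k+\zeta_k$, where $\zeta_k=\Delta^{-1}\int_{k\Delta}^{(k+1)\Delta}\sigma(X_s)dW_s$. Given $\cF_{k\Delta}$, $\zeta_k$ is centred with variance at most $L^2/\Delta$, and $\rho_k$ has second moment at most $C\Delta\jb{X_{k\Delta}}^2$.

Fix $f\in\mathcal C$. Put $g=\w f-f$ and $U=\|(b_i-f+\rho)\one_I\|_*^2$. Minimality gives $\|g\|_*^2\le2\|g\|_*\sqrt U+2(g,\zeta)_*$, hence $\|g\|_*^2\le4U+4(g,\zeta)_*$.

Let $(e_r)$ be an orthonormal basis of the span of the $\varphi_a$ in $L^2(\mu_i)$. Identities that hold $\mu_i$-a.e.\ hold almost surely at all design points. Set
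\[
S_1^2=\sum_r(e_r,\zeta)_*^2,\qquad S_2^2=\sum_{a,r}\big((\varphi_a,e_r)-(\varphi_a,e_r)_*\big)^2 .
\]
Orthogonality of martingale increments gives $\E S_1^2\le dL^2/N'$. Independence of the paths, with Jensen's inequality within each path, gives $\E S_2^2\le d^2B^2/N'$.

We have $(g,\zeta)_*\le\|g\|S_1$. In $\|g\|^2-\|g\|_*^2$, expand one factor $g$ on the $\varphi_a$, with coefficients at most $2$, and the other on the $e_r$. This gives $\|g\|^2-\|g\|_*^2\le2\sqrt d\,\|g\|S_2$. Hence $\|g\|^2\le4U+\|g\|(4S_1+2\sqrt dS_2)$, and so $\|g\|^2\le8U+(4S_1+2\sqrt dS_2)^2$. Taking expectations and using the triangle inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:est}}]
We have $|\log(\w\mfp_i/\mfp_i)|\le L|N_i/N-\mfp_i|$, so the class weights contribute at most $C/N$.

\emph{Drift functions.} By Chebyshev's inequality, the event $\{N_i<\max(2,N/(2L))\}$ has probability at most $C/N$. On it, the weighted error is at most $C_q$ by \eqref{eq:bounds} and \eqref{eq:mom}. We condition on the labels outside this event, so both halves have size at least $cN$.

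On a cell of $I_m$, the Chebyshev coefficients of $b_i$ are bounded by $2B_m$. The partial Chebyshev sum of degree $M$ reproduces polynomials of degree $M$, and its operator norm for $\|\cdot\|_\infty$ is at most $2(M+1)$. By Taylor's formula, it approximates $b_i$ within $C2^{-r\beta}$ on a cell of length $2^{-r}$. Put $w_m=\mu_i(I_m)$. Summing Lemma~\ref{lem:ls} over the cells gives
\[
\E\|\w b_{i,m,r}-b_i\one_{I_m}\|_{n,i}^2\le C\jb{m}^2\big(w_m2^{-2r\beta}+w_m\Delta+2^r/N\big).
\]
One of the available $r$ satisfies $2^r\le\max(1,(Nw_m)^{1/(2\beta+1)})<2^{r+1}$. Now condition on the first half and apply Lemma~\ref{lem:ls} to the selection step, with $d=\lfloor\log_2N\rfloor+1$ and $B=2(M+1)B_m$. We obtain
\[
\E\|(\w b_i-b_i)\one_{I_m}\|_{n,i}^2\le C\jb{m}^2\Big(w_m^{1/(2\beta+1)}N^{-2\beta/(2\beta+1)}+w_m\Delta+\frac{\log^3N}N\Big).
\]
Multiply by $\jb{m}^{2q}$ and sum over $m$. Since $w_m\le Ce^{-cm^2}$, the first two terms give at most $C_q\eps^2$. The third gives $C_q\log^{2q+6}(N)/N\le C_q\eps^2$. By \eqref{eq:dens}, the complement of $[-A_N,A_N)$ contributes at most $C_qe^{-cA_N^2}\le C_q/N$.

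\emph{Diffusion coefficient.} Fix a cell $I$. Let $w=\sup_I\jb{\cdot}$, and let $\w\mu(I)$ be the fraction of the $nN$ design points that lie in $I$. Condition on the label and on the past of path $j$ up to time $k\Delta$, with $X^j_{k\Delta}=x\in I$. By \eqref{eq:mom}, the next increment differs from $\sigma(x)$ times the Brownian increment by at most $Cw\Delta$ in $L^2$. So the conditional mean $\bar U^j_k$ of $U^j_k$ is within $Cw^2\sqrt\Delta$ of $\sigma^2(x)$, and its conditional variance is at most $Cw^4$. Thus
\[
S=\frac1{nN}\sum_{j,k}\one_I(X^j_{k\Delta})(U^j_k-\bar U^j_k)\qquad\text{satisfies}\qquad \E S^2\le\frac{Cw^4\mu(I)}{nN}.
\]
On $\{\w\mu(I)\ge\mu(I)/2\}$, we have $\sup_I|\w\sigma^2-\sigma^2|\le C(\ell_N+w^2\sqrt\Delta)+2|S|/\mu(I)$. On the complement the error is at most $L^2$. By Chebyshev's inequality and \eqref{eq:kac} with $k=2$ and $\varphi=\one_I$, this complement has probability at most $C(\Delta+\ell_N)/(N\mu(I))$. Hence
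\[
\E\|(\w\sigma^2-\sigma^2)\one_I\|_n^2\le C\Big(\mu(I)(\ell_N^2+w^4\Delta)+\frac{w^4\Delta+\ell_N}{N}\Big).
\]
Multiply by $w^{2q}$ and sum over the $2A_N/\ell_N$ cells. The result is at most
\[
C_q\big(N^{-1}+\Delta+A_N^{2q+5}\Delta N^{-1/2}+A_N^{2q+1}N^{-1}\big)\le C_q\eps^2 .
\]
The complement of $[-A_N,A_N)$ is treated as for the drifts.
\end{proof}

\subsection{Proofs of Section~\ref{sec:fast}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fast}}]
Put $\mfe=\mfe_{2\kappa+8}$. By Theorems~\ref{thm:comp} and~\ref{thm:est}, it suffices to prove that $\Gamma_{ij}\le C\mfe^2$. We hold $\cD_N$ fixed, work under $\P_i$, and write $\Lambda=\Lambda_{ij}$ and $\cE_t=\cE^i_t$.

\paragraph{Case (S1).}
Let $t_k=1-2^{-k}$. Put $J_1=\cE_{3/4}$ and $J_k=\cE_{t_{k+1}}-\cE_{t_k}$ for $k\ge2$. Choose weights $w_k=c2^{-k/8}$ with $\sum_{k\ge1}w_k=1$. If $|\Lambda|\le2|\cE_1|$, then $|\Lambda|\le2|J_k|/w_k$ for some $k$. Since $J_k$ is $\cF_{t_{k+1}}$-measurable, Lemma~\ref{lem:S1} gives, with $q=4+3\kappa$,
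\begin{equation}\label{eq:sumS1}
\Gamma_{ij}\le C\sum_{k\ge1}w_k^{-2}2^{k/2}\,\E_i\big[\jb{X_{t_{k+1}}}^qJ_k^2\big].
\end{equation}
By It\^o's formula, the drift of $t\mapsto\jb{X_t}^q(\cE_t-\cE_s)^2$ is at most $C\jb{X_t}^q\big((\cE_t-\cE_s)^2+H_t^2+G_t^2\big)$. All the variables involved have finite moments. Gronwall's lemma, \eqref{eq:HG} and \eqref{eq:mom} therefore give
\[
\E_i\big[\jb{X_t}^q(\cE_t-\cE_s)^2\big]\le C\int_s^t\Big(\E_i\big[\jb{X_{\xi(r)}}^qh_i^2(X_{\xi(r)})\big]+\Delta\Big)dr .
\]
The integral over $[0,1]$ is at most $C\mfe^2$, and $\cE_0^2\le\mfe^2$. This handles $k=1$. For $r\ge3/4$ we have $\xi(r)\ge1/2$, so Lemma~\ref{lem:end} bounds the integrand itself by $C\mfe_{q/2+4}^2\le C\mfe^2$. Thus the $k$th expectation in \eqref{eq:sumS1} is at most $C2^{-k}\mfe^2$, and
\[
\Gamma_{ij}\le C\mfe^2\sum_{k\ge1}2^{k/4}\,2^{k/2}\,2^{-k}\le C\mfe^2 .
\]

\paragraph{Case (S2).}
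Put $\cE^*=\sup_{t\le1}|\cE_t|$. We first show that, for every event $B$, every $r\ge1$ and every $q\ge0$,
\begin{equation}\label{eq:rare}
\E_i[(\cE^*)^2\one_B]\le C_q\big(e^{C_1r^2}\P_i(B)^{1/2}+r^{-2q}\big)\mfe_{q+2}^2,
\end{equation}
where $C_1$ is a constant. Write $\cE=\cE'+\cE''$, where $\cE''_t=\int_0^t\one_{\{|X_{\xi(s)}|>r\}}d\cE_s$. Doob's inequality, \eqref{eq:HG} and $\one_{\{|x|>r\}}\le r^{-2q}\jb{x}^{2q}$ give $\E_i[\sup_t|\cE''_t|^2]\le C_qr^{-2q}\mfe^2_{q+2}$. For $\varphi=h_i^2\one_{[-r,r]}$, the lower bound on $f_i$ in \eqref{eq:dens} gives $a(\varphi)\le e^{Cr^2}\mfe_2^2$. By BDG, \eqref{eq:HG} and \eqref{eq:kac},
\[
\E_i\big[\sup_t|\cE'_t|^4\big]\le C\big(\cE_0^4+\Delta^2+\E_i[O(\varphi)^2]\big)\le e^{Cr^2}\mfe_2^4 .
\]
The Cauchy--Schwarz inequality now yields \eqref{eq:rare}.

For a window $I$ of length $t$, define
\[
Z_I=\sup_{s\le\inf I}|\cE_s|+|\cE_1-\cE_{\sup I}|\le3\cE^* .
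\]
Let $B_I$ be the event that, among the windows of length $2t$ that do not contain $I$, at most one is good. The endpoints of $I$ are grid points, so the definitions of $F_i$ and $\w F_i$ show that $Z_I$ is $\cG_I$-measurable. So is $B_I$, because windows of length $2t$ that do not contain $I$ avoid its interior. Also,
\[
\{\nu(2t)\le1\}\subset B_I\subset\{\nu(2t)\le2\}.
\]

Suppose that $\nu(\Delta)\ge2$, and let $t\in\mathcal T$ be the largest length with $\nu(t)\ge2$. Then $\nu(2t)\le1$. Take two good windows $I$ and $I'$ of length $t$, with $I$ the earlier one. Splitting at time $\sup I$ gives $|\cE_1|\le Z_I+Z_{I'}$. Hence there is a good window $I''$ of length $t$ such that $|\cE_1|\le2Z_{I''}$ and $B_{I''}$ holds. It follows that
\[
\Gamma_{ij}\le\P_i(\nu(\Delta)\le1)+\sum_{t\in\mathcal T,\,t\le1}\ \sum_{|I|=t}\E_i\big[4Z_I\one_{B_I}\one_{\{I\text{ good},\ |\Lambda|\le4Z_I\}}\big].
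\]
By Lemma~\ref{lem:good}, the first term is at most $C\Delta$. In the other terms we condition on $\cG_I$ and apply Lemma~\ref{lem:S2}. There are at most $1/t$ windows of length $t$, so
\[
\Gamma_{ij}\le C\Delta+C\sum_{t\in\mathcal T,\,t\le1}t^{-5/2-\kappa}\,\E_i\big[(\cE^*)^2\one_{\{\nu(2t)\le2\}}\big].
\]
Apply \eqref{eq:rare} with $q=2\kappa+6$ and $r=\max(1,c't^{-1/4})$. For $c'$ small enough, Lemma~\ref{lem:good} bounds the last expectation by $C(e^{-c/\sqrt t}+t^{\kappa+3})\mfe^2\le Ct^{\kappa+3}\mfe^2$. Since $\sum_{t\in\mathcal T,\,t\le1}\sqrt t\le4$, we conclude that $\Gamma_{ij}\le C\mfe^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:margin}}]
The truncation does not increase $\mfe_2$. The true and fitted drifts are now bounded and vanish outside $[-L,L]$. So, with $\varphi=h_i^2\one_{[-L,L]}$, the computation leading to \eqref{eq:HG} gives
\[
H_s^2+G_s^2\le C\big(\varphi(X_{\xi(s)})+|X_s-X_{\xi(s)}|^2\big).
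\]
We have $a(\varphi)\le C\mfe_2^2$ by \eqref{eq:dens}. Since the coefficients are bounded, $\E_i|X_s-X_{\xi(s)}|^{2k}\le(Ck\Delta)^k$. By \eqref{eq:kac}, $\int_0^1(H_s^2+G_s^2)ds$ has $L^k(\P_i)$ norm at most $Ck\mfe_2^2$. The BDG constant in $L^{2k}$ is $O(\sqrt k)$, so $\cE^i$ has $L^{2k}(\P_i)$ norm at most $C_2k\mfe_2$. With $u=2eC_2k\mfe_2$, the margin condition and Markov's inequality give
\[
\Gamma_{ij}\le u\,\P_i(0<|\Lambda_{ij}|\le u)+\P_i(2|\cE^i|>u)\le Ck^2\mfe_2^2+e^{-2k}.
\]
Take $k=\lceil\log N\rceil$ and apply Theorems~\ref{thm:comp} and~\ref{thm:est}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
We take $\sigma=1$ and $\mfp_i=1/K$, so $\P_0$ is Wiener measure. We use a hypercube prior, as in Assouad's method \citep[Section~2.7]{tsy}. Two parameters $\eta,\gamma\in(0,1]$ will be fixed later, in this order. Until then, constants do not depend on them.

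Fix a smooth $\psi$ supported in $(0,1)$, with $\int\psi=0$ and $\|\psi\|_\infty=1$. Set
\[
h_0=\max(N^{-1/(2\beta+1)},n^{-1/2}),\qquad d=\lceil\eta/(\gamma h_0)\rceil,\qquad h=\eta/d,\qquad\rho=a_0h^\beta,
\]
and, for $\omega\in\{-1,1\}^d$,
\[
\psi_\omega(x)=\rho\sum_{l=1}^d\omega_l\,\psi\Big(\frac{x-2}h-l+1\Big).
\]
This function is supported in $[2,2+\eta]$. We choose the constant $a_0\le1/2$ so that $\psi_\omega$ has Lipschitz constant at most $L/2$ and H\"older constant at most $R/2$. We have $\rho\le\gamma$ and $\min(\eta,\gamma)h_0/2\le h\le\gamma h_0$. So it suffices to bound the left sides of \eqref{eq:low1} and \eqref{eq:low2} below by multiples of $\rho$ and $\rho^2$.

In both constructions, $b_1$ is $\psi_\omega$ plus a fixed function, and the other drifts are fixed. Let $\omega$ be uniform, let $\cD_N$ be drawn from model $\omega$, and let $X$ be an independent Brownian motion. By \eqref{eq:excess}, the prior average of the excess risk is an expectation on this space. Put $\cM_t=\int_0^t\psi_\omega(X_s)dX_s$. Let $\varsigma=1$ if $\tilde g=1$ and $\varsigma=-1$ otherwise. Then $\varsigma$ is measurable for $\cO=\sigma(\cD_N,\bar X)$.

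Brownian local times have uniformly bounded moments. So $\int_0^1\varphi(X_s)ds$ has $L^4$ norm at most $C\int\varphi$ for $\varphi\ge0$. With BDG and the It\^o isometry, this gives
\begin{equation}\label{eq:M}
\big\|\sup_t|\cM_t|\big\|_{L^4}\le C\sqrt\eta\,\rho,\qquad \E\cM_1^2\ge c\eta\rho^2,\qquad\Big\|\int_0^1|\psi_\omega|(X_s)ds\Big\|_{L^4}\le C\eta\rho .
\end{equation}

\paragraph{The observations say little about $\cM$.}
We claim that, at every grid time $t$,
\begin{equation}\label{eq:hidden}
\|\E[\cM_t|\cO]\|_{L^2}\le C\gamma^{1/4}\rho .
\end{equation}
First suppose that $h_0=N^{-1/(2\beta+1)}$. Flipping one coordinate of $\omega$ changes the law of $\cD_N$ by at most $CN\rho^2h\le C\gamma$ in Kullback--Leibler divergence, by Girsanov's formula and $p_t\le Ct^{-1/2}$. Let $m_l=\E[\omega_l|\cD_N]$. Then $\E|m_l|$ is the total variation distance between the laws of $\cD_N$ given $\omega_l=\pm1$. Convexity and Pinsker's inequality give $\E m_l^2\le\E|m_l|\le C\sqrt\gamma$. Now $\E[\cM_t|\cD_N,X]$ is obtained from $\cM_t$ by replacing each $\omega_l$ by $m_l$. Its second moment is at most $C\rho^2h\sum_l\E m_l^2\le C\sqrt\gamma\rho^2$, which implies \eqref{eq:hidden}.

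Now suppose that $h_0=n^{-1/2}$, so $h\le\gamma\sqrt\Delta$. Condition on $(\omega,\cD_N,\bar X)$, and consider one step of the grid, from $x$ to $x+y$. At time $s$ within the step, the bridge is at $x_s=x+sy/\Delta+\sqrt{v_s}\,\zeta$, with $v_s=s(\Delta-s)/\Delta$ and $\zeta$ standard normal. Its drift is $y/\Delta-\sqrt{v_s}\,\zeta/(\Delta-s)$. The function $\psi_\omega$ has a primitive bounded by $\rho h$, so Gaussian integration by parts gives
\[
|\E\psi_\omega(x_s)|+|\E[\zeta\psi_\omega(x_s)]|\le C\rho\min(1,h/\sqrt{v_s})\le C\rho\,h^{1/2}v_s^{-1/4}.
\]
Integrating over $s\in(0,\Delta)$, the conditional mean of the increment of $\cM$ is at most $C\rho h^{1/2}(|y|\Delta^{-1/4}+\Delta^{1/4})$ in absolute value. These conditional means are martingale differences along the grid. Their sum has second moment at most $Cn\rho^2h\sqrt\Delta\le C\gamma\rho^2$, and \eqref{eq:hidden} follows.

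\paragraph{Proof of \eqref{eq:low1}.}
Take $\eta=1$. Let $\chi$ be a small, fixed, nonzero smooth bump supported in $[A_0,A_0+1]$, with $A_0\ge3$. Set $b_1=\psi_\omega$ and $b_k=(k-1)\chi$ for $k\ge2$. These models belong to $\Theta$. By \eqref{eq:dens}, they satisfy $\|b_i-b_j\|_n\ge c_0$ with $c_0>0$ depending only on $\chi$ and $L$.

Let $B=\{\sup_t|X_t|<A_0\}$ and $U=e^{F_1}-1$. On $B$ we have $F_k=0$ for $k\ge2$. By \eqref{eq:excess}, the average excess risk is at least $(2K)^{-1}\E[\one_B(|U|-\varsigma U)]$. Since $e^{F_1}$ is the stochastic exponential of $\cM$ and $|\psi_\omega|\le\rho$, we have $\|U-\cM_1\|_{L^2}\le C\rho^2$. H\"older's inequality and \eqref{eq:M} give $\E|\cM_1|\ge c\rho$. Using \eqref{eq:hidden} to bound $\E[\varsigma\cM_1]$, we obtain
\[
\E[\one_B(|U|-\varsigma U)]\ge\rho\big(c-C\gamma^{1/4}-C\P_0(B^c)^{1/2}-C\rho\big).
\]
This is at least $c\rho/2$ for $A_0$ large and $\gamma$ small. This proves \eqref{eq:low1} and the last statement of the theorem.

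\paragraph{Proof of \eqref{eq:low2}.}
Set $b_1=1+\psi_\omega$ and $b_k=2-k$ for $k\ge2$. Any two of these drifts differ by at least $1/2$, so the models belong to $\Theta_{\rm sep}$. Let $t=\lfloor n/2\rfloor\Delta\in[1/3,1/2]$, and put
\[
Z=\cM_t-\int_0^t\big(\psi_\omega+\tfrac12\psi_\omega^2\big)(X_s)ds,\qquad B=\Big\{\sup_{t\le s\le1}X_s<2,\ X_1\in[0,1]\Big\}.
\]
On $B$, we have $F_1=X_1-\frac12+Z$, $F_2=0$, and $F_k\le0$ for $k\ge3$. So the average excess risk is at least $K^{-1}\E[\one_B\,\mathcal L(Z)]$, where
\[
\mathcal L(z)=\big|e^{X_1-1/2+z}-1\big|\,\one_{\{\varsigma(X_1-1/2+z)<0\}} .
\]

Let $\cO_t$ be generated by $\cD_N$ and the observations of $X$ up to time $t$. Given $\cO_t$, the variable $Z$ is independent of $(X_s)_{s\ge t}$, while $\varsigma$ and $B$ are determined by $(X_s)_{s\ge t}$. Let $Z'$ have the same conditional law as $Z$ given $\cO_t$, and be conditionally independent of everything else. Then $\E[\one_B\mathcal L(Z')]=\E[\one_B\mathcal L(Z)]$.

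Suppose that $|Z|,|Z'|\le1/4$ and that $X_1$ lies between $\frac12-Z$ and $\frac12-Z'$. Whatever the value of $\varsigma$,
\[
\mathcal L(Z)+\mathcal L(Z')\ge\tfrac12\min\big(|X_1-\tfrac12+Z|,\,|X_1-\tfrac12+Z'|\big).
\]
By the reflection principle, given $X_t\in[-1,1]$, the law of $X_1$ restricted to $B$ has a density at least $c$ on $[0,1]$. Fix a nonzero smooth $\varphi$ with $0\le\varphi\le\one_{[-1,1]}$. Integrating over $X_1$, the average excess risk is at least
\begin{equation}\label{eq:var}
c\,\E\big[\varphi(X_t)(Z-Z')^2\one_{\{|Z|,|Z'|\le1/4\}}\big]\ge2c\,\E\big[\varphi(X_t)(Z-\E[Z|\cO_t])^2\big]-C\rho^4 .
\end{equation}
Here we removed the indicator using $\E Z^4\le C\rho^4$, which follows from \eqref{eq:M}.

Let $u(s,x)=\E[\varphi(x+W_{t-s})]$. Then $\partial_xu$ is bounded, and $u\ge c$ on $[1/8,1/4]\times[2,3]$. It\^o's formula and \eqref{eq:M} give
\[
\E[\varphi(X_t)\cM_t^2]=\E\int_0^t\big(\psi_\omega^2(X_s)u(s,X_s)+2\cM_s\psi_\omega(X_s)\partial_xu(s,X_s)\big)ds\ge(c\eta-C\eta^{3/2})\rho^2 .
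\]
We also have $\|Z-\cM_t\|_{L^2}\le C\eta\rho$ and $\cO_t\subset\cO$. For small $\eta$, the triangle inequality and \eqref{eq:hidden} therefore yield
\[
\E\big[\varphi(X_t)(Z-\E[Z|\cO_t])^2\big]^{1/2}\ge\big(c\sqrt\eta-C\eta-C\gamma^{1/4}\big)\rho .
\]
Fix $\eta$ small, and then $\gamma$ small. Since $\rho^4\le\gamma^2\rho^2$, the right side of \eqref{eq:var} is at least a positive constant times $\rho^2$.
\end{proof}

\end{document}
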